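\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}{Result}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\greedy}{\mathcal A_{BPB}}
\newcommand{\I}{\mathcal I}

\title{A Short Proof of Equilibrium Efficiency in Modular Marketplaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a modular marketplace, sellers post prices and a platform buys from them subject to a budget and a matroid constraint. Bhawalkar, Dean, Liaw, Mehta and Patel showed that under a bang-per-buck selection rule, every price equilibrium obtains a constant fraction of the optimal value. We give a one-page proof of this theorem, based on a single lemma about a rejected seller who lowers its price. The proof treats all of their settings at once and improves the guarantee. If no cost exceeds a fraction $\lambda<1$ of the budget, then every equilibrium obtains a $\frac{1-\lambda}{2-\lambda}$ fraction of the optimum. This is tight for every $\lambda$.
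\end{abstract}

\section{Introduction}
Consider a platform that answers a query by combining the outputs of specialized modules, each owned by a different seller. Bhawalkar, Dean, Liaw, Mehta and Patel~\cite{BDLMP} model this market as a first-price procurement auction:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Every seller has a cost and announces a price.
\item The platform selects a feasible set of modules whose prices fit its budget.
\item Every selected seller is paid its announced price.
\end{enumerate}
They observe that selecting the best affordable set can lead to very poor equilibria. Their main theorem is that a greedy rule, $\greedy$, has only approximately optimal equilibria. The purpose of this paper is to prove that theorem directly.

\subsection{Model and Results}
Values are additive, the feasible sets form a matroid, and the budget is $B$. The benchmark $\OPT$ is the best value that the platform could afford if it paid only the sellers' costs. Let $\lambda B$ be the largest cost.

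Result~3 of~\cite{BDLMP} guarantees $\frac{(1-\lambda)^2}{2-\lambda}\OPT$ at equilibrium when there is no matroid constraint or when all values are equal. In general it guarantees $\frac{(1-3\lambda)^2}{2-3\lambda}\OPT$, provided that $\lambda<1/3$. We recover all three bounds from one stronger statement.

\begin{result}
For every matroid and every $\lambda<1$, every equilibrium under $\greedy$ has value at least $\frac{1-\lambda}{2-\lambda}\OPT$ (Theorem~\ref{thm:main}, which also covers $\eps$-equilibria).
\end{result}

\begin{result}
For every $\lambda\in(0,1)$ this fraction is tight, even without a matroid constraint (Proposition~\ref{prop:tight}).
\end{result}

One detail of the original statement needs correcting. The bound for $\eps$-equilibria in \cite[Theorem~5.3]{BDLMP} has an error term in which $\eps$ is divided by the \emph{largest} cost. For unrestricted $\eps$ that bound is false (Appendix~\ref{app:eps}). We prove it with the \emph{smallest} cost in that position, as in their Theorem~4.5. We also prove it as printed whenever $(n-1)\eps\le\lambda B$, where $n$ is the number of modules.

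For completeness we include a short proof that equilibria exist, which the efficiency proof does not use. We do not revisit the learning results of~\cite{BDLMP}.

\subsection{Related Work}
\paragraph{The Original Proof.}
The proof in~\cite{BDLMP} first transforms a given equilibrium, one seller at a time, into another in which rejected sellers bid close to their costs. Each step needs a case analysis to verify that the new prices are again an equilibrium (their Lemmas~5.4 and~5.5). The resulting outcome is compared with that of $\greedy$ on the true costs, which is then compared with $\OPT$. We know of no other proof.

Our argument needs neither the transformation nor the intermediate comparison. It keeps two ideas from~\cite{BDLMP}: the algorithm maintains a most valuable independent subset of the modules seen so far, and the module at which it stops is a useful one to deviate.

\paragraph{Procurement and Greedy Auctions.}
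The affordability condition in our lemma is the proportional share condition of Singer~\cite{Singer}. Splitting the optimum at a bang-per-buck threshold is familiar from truthful budget-feasible mechanisms; for matroids, see Leonardi et al.~\cite{LMSZ}. Analyzing a greedy pay-your-bid rule through individual deviations follows Lucier and Borodin~\cite{LB} and Lucier and Syrgkanis~\cite{LS}, who study welfare in forward auctions.

\paragraph{Compensation Design.}
Anagnostides et al.~\cite{Comp} prove the same ratio $\frac{2-\lambda}{1-\lambda}$ for a different game, in which agents opt in or out and are paid by marginal contribution. They bound the marginal value of each absent agent and sum over the optimum by submodularity. Our last step is the same kind of summation. In their game an agent can enter at will, whereas here a seller must get past the selection rule, and this is what our lemma establishes. They credit~\cite{BDLMP} with the same ratio for additive values; the arXiv version of~\cite{BDLMP} states the weaker bounds quoted above.

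\section{Preliminaries}\label{sec:prelim}
\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$, $X+i=X\cup\{i\}$, and $p(X)=\sum_{i\in X}p(i)$, and likewise for other vectors.

\paragraph{Price Competition Game.}
An instance consists of a matroid $([n],\I)$, a budget $B>0$, values $v(i)$ and costs $c(i)\in[0,B]$. Set $\lambda=\max_i c(i)/B$ and $\OPT=\max\{v(O):O\in\I,\ c(O)\le B\}$. Module $i$ posts a price $p(i)\in[c(i),B]$, and we call $p(i)/v(i)$ its \emph{rate}. Algorithm~\ref{alg} then selects a set $S_p$. Module $i$ has utility $p(i)-c(i)$ if $i\in S_p$, and $0$ otherwise. The prices form an \emph{$\eps$-equilibrium} if no module can gain more than $\eps$ by changing its own price. An \emph{equilibrium} is the case $\eps=0$.

The algorithm uses two strict orders: the \emph{scan order}, by increasing rate, and the \emph{value order}, by value. We assume $v>0$. Modules of value zero would be scanned last and would never displace a module of positive value, so they can be deleted.

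\begin{algorithm}[h]
\caption{The rule $\greedy$ of~\cite{BDLMP}}\label{alg}
\begin{algorithmic}[1]
\State $W\gets\emptyset$
\For{each module $i$ in scan order}
\State $W'\gets W+i$; if $W'$ contains a circuit, delete its lowest element in the value order
\State \textbf{if} $p(W')>B$ \textbf{then} stop and return $W$
\State $W\gets W'$ \Comment{module $i$ is now \emph{processed}}
\EndFor
\State \textbf{return} $W$
\end{algorithmic}
\end{algorithm}

Ties in either order may be broken by any \emph{consistent} rule, meaning that the comparison of two modules does not depend on the price of a third. Fixed priority lists are consistent. So is ranking the later-scanned of two equally valuable modules lower, which gives the algorithm used for unit values in \cite[Appendix~D]{BDLMP}. Without consistency no constant guarantee holds (Appendix~\ref{app:ties}).

\paragraph{Matroid Facts.}
Let $w(X)$ be the largest value of an independent subset of $X$. Given a value order, let $G(X)$ consist of those $j\in X$ that are not spanned by the elements of $X$ above $j$. We use three textbook facts, proved in Appendix~\ref{app:matroid}.
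\begin{enumerate}[label=(M\arabic*),itemsep=0pt]
\item $G(X)$ is independent and has value $w(X)$. The function $w$ is monotone and submodular.
\item If $X\subseteq Y$, then $G(Y)\cap X\subseteq G(X)$.
\item For $i\notin X$, the set $G(X+i)$ is $G(X)+i$ with the lowest element of its circuit, if any, deleted.
\end{enumerate}
By (M3), whenever the set of processed modules is $Q$, the algorithm holds $W=G(Q)$.

\section{Technical Overview}
Suppose that the modules processed at an equilibrium yield value $V$. Call a module useful if adding it to them would raise this value. The modules that are not useful are together worth at most $V$. We show that a useful module would be selected if it offered a price close to its cost at a rate below roughly $(1-\lambda)B/V$. Since it does not do so, its cost per unit of value must be at least about that large. A budget of $B$ therefore buys useful modules worth at most about $V/(1-\lambda)$, and adding the two bounds gives the theorem.

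The matroid causes just one difficulty. A module that undercuts may displace a more expensive one. This frees some budget, so the scan may run further and reach a module that displaces the undercutter in turn. A one-line exchange inequality rules this out: if the scan runs further, its output would have been unaffordable at the old prices, so the output must contain the one module that became cheaper.

\section{Warm-up: Price Competition for an Additive Buyer}
Both terms of the bound $V+V/(1-\lambda)$ already appear when every set is independent.

\begin{proposition}\label{prop:tight}
For $0<\eta<\lambda<1$ there is an instance without a matroid constraint, with largest cost $\lambda B$, that has an equilibrium $p$ with $\OPT/v(S_p)=\frac{2-\lambda+\eta}{1-\lambda+\eta}$.
\end{proposition}
\begin{proof}
Let $B=1$ and break ties by index. Module $1$ has cost $0$ and value $1-\lambda+\eta$. Module $2$ has cost and value $\lambda$. Each remaining module has cost equal to its value and at most $\lambda$, and these costs sum to $1-\lambda$. The total cost is $1$, so $\OPT=2-\lambda+\eta$.

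Let every module post its value. The algorithm takes module $1$ and stops at module $2$. A module that raises its price is scanned last, and is rejected because the prices sum to more than $1$. Only module $1$ can lower its price, and it gains nothing by doing so.
\end{proof}

\section{Price Competition for a Buyer with Matroid Constraints}
\subsection{Existence of Equilibria}
The following is a version of \cite[Theorem~5.2]{BDLMP}. Its proof is in Appendix~\ref{app:exist}.

\begin{theorem}\label{thm:exist}
If ties in both orders are broken by fixed priority lists, then an $\eps$-equilibrium exists for every $\eps>0$. If the list for the scan order is sorted by increasing $c(i)/v(i)$, then an equilibrium exists.
\end{theorem}

\subsection{Quality of Equilibria}
We now state and prove the main theorem.

\begin{theorem}\label{thm:main}
Let $\eps\ge0$ satisfy $\lambda+\eps/B<1$, and let $p$ be an $\eps$-equilibrium. Every $O\in\I$ with $c(O)\le B$ satisfies
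\[
v(O)\le\left(1+\frac{1+\eps|O|/B}{1-\lambda-\eps/B}\right)v(S_p).
\]
\end{theorem}

If the algorithm processes every module at $p$, then $v(S_p)=w([n])\ge v(O)$. So assume that it processes the set $P$ and then stops at module $k$. With $G$ defined by the value order at $p$, put
\[
S=S_p=G(P),\qquad V=v(S)=w(P),\qquad S^+=G(P+k),\qquad r=\frac{p(k)}{v(k)}.
\]
Then $p(S^+)>B$ and $S^+\subseteq S+k$. Since $p(k)\le B$, the set $S$ is nonempty and $V>0$. Rates at $p$ are at most $r$ on $P+k$ and at least $r$ outside $P$.

Call a module $i$ \emph{useful} if $w(P+i)>V$. A useful module lies outside $P$, so its utility at $p$ is zero.

\begin{lemma}[Undercutting]\label{lem:undercut}
A useful module $i$ is selected if it changes its price to any $x\ge c(i)$ with
\[
\frac{x}{v(i)}<r\qquad\text{and}\qquad x+\frac{x}{v(i)}\,V\le B.
\]
\end{lemma}
\begin{proof}
Let $p'$ be the new prices, and define $G'$ by the value order at $p'$. The new scan begins with $P+i$ in some order, followed by $k$ if $k\ne i$. The modules ahead of $i$ form an initial segment of $P$, so they are processed as before. The set held when $i$ is reached has value at most $V$ and rates at most $x/v(i)$. Together with $i$ it costs at most $\frac{x}{v(i)}V+x\le B$, so $i$ is processed too.

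Let $Q\ni i$ be the set of processed modules and let $T=G'(Q)$ be the output. Since $Q$ is an initial segment of the new scan, one of two cases holds.

\smallskip\noindent\textbf{Case 1: $Q\subseteq P+i$.}
The set $G'(P+i)$ has value greater than $w(P)$, so it contains $i$. By (M2), $i\in T$.

\smallskip\noindent\textbf{Case 2: $Q\supseteq P+k$.}
First, $G'(P+k)=S^+$. If $i\neq k$, this holds because no price in $P+k$ has changed. If $i=k$, both sets arise from $S+k$ by (M3). The deleted module, if any, has value below $v(k)$ because $k$ is useful, so it is the same in both orders.

Now (M1) gives $v(T)\ge v(S^+)$, and (M2) shows that $T\setminus S^+$ is disjoint from $P+k$. Hence, at the \emph{old} prices,
\[
p(T\setminus S^+)\ \ge\ r\,v(T\setminus S^+)\ \ge\ r\,v(S^+\setminus T)\ \ge\ p(S^+\setminus T).
\]
Therefore $p(T)\ge p(S^+)>B\ge p'(T)$. Only the price of $i$ has changed, so $i\in T$.
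\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=\lambda B+\eps$ and $\rho=(B-L)/V>0$. Every useful module $i$ satisfies
\begin{equation}\label{eq:key}
\frac{c(i)+\eps}{v(i)}\ \ge\ \min\{r,\rho\}.
\end{equation}
Otherwise, both inequalities of Lemma~\ref{lem:undercut} hold strictly at $x=c(i)+\eps\le L$, because $L+\rho V=B$. They then hold for a slightly larger $x$, and posting that price earns $i$ more than $\eps$.

Next, $r\ge\rho$. Suppose instead that $rV<B-L$. From $B<p(S^+)\le r\,w(P+k)$ we see that $k$ is useful. From $B<p(S^+)\le rV+p(k)$ we get $p(k)>L\ge c(k)+\eps$. So $k$ violates~\eqref{eq:key}.

Finally, let $U$ be the set of useful modules in $O$. No module of $O\setminus U$ increases $w(P)$, so submodularity gives $v(O\setminus U)\le w(P\cup(O\setminus U))=V$. Summing~\eqref{eq:key} over $U$, we conclude that
\[
v(O)\ \le\ V+\sum_{i\in U}\frac{c(i)+\eps}{\rho}\ \le\ V+\frac{B+\eps|O|}{B-L}\,V. \qedhere
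\]
\end{proof}

It remains to put the bound in the forms used in~\cite{BDLMP}.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm:main}, the ratio $\OPT/v(S_p)$ is at most
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item $\frac{2-\lambda}{1-\lambda}$, if $\eps=0$;
\item $1+\frac{1+\eps/m}{1-\lambda-\eps/B}$, if every cost is at least $m>0$;
\item $\left(1+\frac{1+\eps/(\lambda B)}{1-\lambda-\eps/B}\right)\frac1{1-\lambda}$, if $\lambda>0$ and $(n-1)\eps\le\lambda B$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $O$ optimal. Part (i) is immediate, and (ii) follows from $|O|\le B/m$. For (iii), use
$1+\frac{\eps n}{B}\le1+\lambda+\frac{\eps}{B}\le(1+\lambda)\left(1+\frac{\eps}{\lambda B}\right)$ and $1+\lambda\le\frac{1}{1-\lambda}$.
\end{proof}

Part (i) implies all three bounds in Result~3 of~\cite{BDLMP}. Part (ii) implies their Theorem~4.5, whose parameter $\lambda$ is at least our $\lambda+\eps/B$, and the corrected form of their Theorem~5.3. Part (iii) is the bound of their Theorem~D.10 for unit values. That theorem takes $\eps$ smaller than every gap between two costs, which gives $(n-1)\eps\le\lambda B$. The printed bound of their Theorem~5.3 is (iii) with an extra summand $\frac{2\lambda}{1-3\lambda}$ in the first factor.

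\appendix
\section{Technical Assumptions}
\subsection{The Error Term Cannot Depend Only on the Largest Cost}\label{app:eps}
We adapt the example in \cite[Appendix~A.2]{BDLMP}. Let $B=1$, $\lambda=1/10$ and $\eps=1/100$, with no matroid constraint. One module has value $1$ and cost $\lambda$. Another $N\ge10$ modules each have value $\eps$ and cost $m=1/N$.

If all modules post $1$, only the first is selected. Any other module must post at most $\eps$ to be selected, so this is an $\eps$-equilibrium. Its value is $1$, while $\OPT\ge N\eps=\eps/m$. Letting $N\to\infty$ rules out every bound that depends only on $\lambda$ and $\eps/B$, including the one printed in \cite[Theorem~5.3]{BDLMP}.

\subsection{Necessity of Consistent Tie-Breaking}\label{app:ties}
Let $B=1$ and $N>q\ge2$. Take $N$ pairs $\{a_j,b_j\}$, and allow at most one module from each pair. Module $a_j$ has value $1$, cost $0$ and price $1$. Module $b_j$ has value $2$, and its cost and price are both $1/q$. Suppose that whenever $a_j$ alone changes its price, the tie among the $b$'s is broken in favor of $b_j$.

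Then $a_j$ is never selected, since $b_j$ is always processed in that event and outranks it. A module $b_j$ that raises its price falls behind the other $b$'s, which exhaust the budget. So these prices are an equilibrium of value $2q$, while $\lambda=1/q$ and $\OPT\ge N$.

\section{Matroid Theory Preliminaries}\label{app:matroid}
We prove (M1)--(M3); see~\cite{Oxley} for background. The set $G(X)$ is what the classical greedy algorithm picks from $X$, going down the value order. It therefore contains a basis of $X_t=\{j\in X:v(j)>t\}$ for every $t$. No independent subset of $X$ has more elements in $X_t$, so
\[
v(G(X))=w(X)=\int_0^\infty \operatorname{rank}(X_t)\,dt .
\]
The integrand is monotone and submodular in $X$, which proves (M1). Fact (M2) is immediate from the definition of $G$.

By (M2), $G(X+i)$ is a basis of $X+i$ contained in $G(X)+i$. So it equals $G(X)+i$ if that set is independent, and otherwise omits exactly one element. The lowest element of the circuit is spanned by higher ones, so it is the one omitted. This proves (M3).

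\section{Proof of Theorem~\ref{thm:exist}}\label{app:exist}
We write down directly the prices at which an ascending process like that of~\cite{BDLMP} would stop. Here $G$ does not depend on prices. Loops are never selected, so we delete them.

Number the modules in their scan order at the prices $c$, and put $t_j=c(j)/v(j)$ and $t_{n+1}=\infty$. Let $h\in[n]$ be largest with $t_h\,w([h])\le B$; it exists because $c(1)\le B$. Put $t=\min\{t_{h+1},B/w([h])\}\ge t_h$. Choose a set $K$ and a rate $s\le t$ as follows.
\begin{itemize}[itemsep=0pt]
\item If $t<t_{h+1}$, let $K=[h]$ and $s=t$. Then $s\,w(K)=B$.
\item If $t=t_{h+1}$, let $K=[h+1]$, so that $t\,w(K)>B$. If the priority list is sorted, take $s=t$. Otherwise take $s<t$ so close to $t$ that $s\,w(K)>B$ and $(t-s)v(j)\le\eps$ for all $j$.
\end{itemize}
Let $p(j)=\max\{c(j),s\,v(j)\}$. This equals $c(j)$ for $j>h$, and is at most $t\,v(j)\le B$ for $j\le h$. The scan at $p$ begins with $[h]$ in some order, followed by $h+1$ if $h<n$. Now let one module $i$ post any price $x$, possibly $p(i)$, and let $Q$ be the processed set.

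\emph{(a) If $x>t\,v(i)$, then $i$ is not selected.} It is scanned after the rest of $K$. If it were selected, then $Q\supseteq K$, and $G(Q)$ would cost more than $s\,w(K)\ge B$.

\emph{(b) If $i\in[h]\setminus G([h])$, then $i$ is not selected.} If $i$ is scanned after the rest of $[h]$, then $i\in Q$ implies $Q\supseteq[h]$. Otherwise $[h]$ is an initial segment with rates at most $t$, and it is processed in full because $t\,w([h])\le B$. In both cases $i\notin G(Q)$, by (M2).

Thus no module outside $G([h])$ can earn positive utility: use (b) for $i\le h$, and (a) for $i>h$, where $c(i)\ge t\,v(i)$.

At $p$, all of $[h]$ is processed and no $j>h$ is selected. The latter follows from (a) if $t<t_{h+1}$, and otherwise from $p(G(K))\ge s\,w(K)>B$. So $S_p$ is a subset of $G([h])$ of value at least $w([h])$, and hence equals $G([h])$. By (a), a module $j$ in this set can gain at most $(t-s)v(j)$. This is at most $\eps$, and is zero when $s=t$. \qed

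\end{document}
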